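\documentclass[11pt]{article}
\usepackage{amssymb}

\title{On the consistency of the Inner Model Hypothesis with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hcard}{\hbox{hcard}}
\newcommand{\Col}{\hbox{Col}}
\newcommand{\bs}{\bigskip}
\newcommand{\noi}{\noindent}

\begin{document}
\maketitle

Friedman's \emph{Inner Model Hypothesis (IMH)} \cite{imh} concerns
sentences without parameters. Friedman, Welch and Woodin \cite{fww}
proved it consistent relative to a Woodin cardinal with an inaccessible
above. From the same assumption we obtain a model in which it holds with
every countable ordinal and almost every real as a parameter. This model
also satisfies the \emph{Strong Inner Model Hypothesis (SIMH)} for all
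absolute parameters, over a class of outer models which is wide enough
to refute CH. We do not settle the consistency of the unrestricted SIMH.

\bs

Our setting is that of \cite{imh} and \cite{fww}. A \emph{model} is a
countable transitive model of G\"odel-Bernays class theory with choice
for sets; a model of ZFC is given its definable classes. An \emph{outer
model} of $V$ is a model with the same ordinals which has all the sets
and classes of $V$. An \emph{inner model} of $V$ is a transitive class
of $V$ which contains the ordinals and satisfies ZFC. For each formula
$\chi$, the assertion that $\chi(\cdot,a)$ defines an inner model is a
first-order property of $a$ (\cite{jech}, Chapter 13).

Let $V^*$ be an outer model of $V$ and let $p\in V$. We say that $V$ is
\emph{$p$-maximal in $V^*$} iff each first-order statement $\varphi(p)$
which is true in an inner model of $V^*$ is also true in an inner model
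of $V$.

\bs

\noi
\emph{The IMH with parameter $p$:} $V$ is $p$-maximal in all of its
outer models.

\bs

\noi
The IMH is the case $p=0$. Let $\hcard(p)$ be the size in $V$ of the
transitive closure of $p$, and call $V^*$ \emph{$p$-preserving} iff it
has the same cardinals $\le\hcard(p)$ as $V$. The parameter $p$ is
\emph{absolute} iff a single formula without parameters defines $p$ in
every $p$-preserving outer model. If the formula may mention the ordinal
$\alpha$, we say that $p$ is \emph{absolute in $\alpha$}.

\bs

\noi
\emph{The SIMH:} If $p$ is absolute, then $V$ is $p$-maximal in every
$p$-preserving outer model.

\bs

\noi
\emph{The IMH with locally absolute parameters:} If $V^*$ is
$p$-preserving and one formula without parameters defines $p$ both in
$V$ and in $V^*$, then $V$ is $p$-maximal in $V^*$.

\bs

For a real $x$, $M_x$ denotes the least transitive model of ZFC
containing $x$. Assuming a Woodin cardinal with an inaccessible above,
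it is proved in \cite{fww} that $M_x$ satisfies the IMH for a cone of
$x$. Asper\'o and Friedman noticed that the argument also gives the SIMH
for the parameter $\omega_1$ (see the final remarks of \cite{fww}), and
it was adapted to $\#$-generated models in \cite{fh}. On the negative
side, the IMH with locally absolute parameters is refuted in \cite{fww},
and the IMH with arbitrary ordinal or real parameters in \cite{imh}. The
latter argument yields the following.

\begin{prop} \label{limits} (after \cite{imh})
Suppose that $V$ satisfies the IMH. Then the IMH with parameter $p$ fails
whenever $p$ is an uncountable ordinal, and it fails for all reals $p$ in
some Turing cone.
\end{prop}

\noi
\emph{Proof.} For an ordinal $p$, use the statement ``$p$ is countable''.
By \cite{imh}, there is a real $R$ such that no $L_\alpha[R]$ satisfies
ZFC. So $\omega_1$ is a successor cardinal in $L[R]$, and after joining
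$R$ with a code for its predecessor we have $\omega_1^{L[R]}=\omega_1$.
For $p\ge_T R$, the statement ``$\omega_1^{L[p]}$ is countable'' is then
true in a collapse extension of $V$ and false in every inner model of
$V$. $\Box$

\bs

A poset is \emph{$\sigma$-finite-cc} (Horn and Tarski \cite{ht}) iff it
is a countable union of sets none of which contains an infinite
antichain. Examples are the $\sigma$-linked posets and the posets that add
any number of Cohen or random reals. We call a model \emph{mild} iff it is a
generic extension $W[H]$ of some model $W$ of GCH by a poset which is
$\sigma$-finite-cc in $W$. Here the classes of $W[H]$ are the
interpretations of the class names in $W$. When $W[H]$ is an outer model
of $V$, we do not require that $W$ contain $V$, nor that $W[H]$ be in any
sense generic over $V$.

\begin{thm} \label{main}
Suppose that there is a Woodin cardinal with an inaccessible above. Then
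for a cone of reals $x$, $M_x$ has a $\sigma$-finite-cc generic extension
$V$ with the following properties. (Here $\omega_1$, measure and category
are those of $V$.)\\
(a) The IMH holds with parameter $\alpha$ for every $\alpha<\omega_1$.
Indeed there is a comeagre set $Z$ of measure one such that the IMH holds
with parameter $(r,\alpha)$ for all $r\in Z$ and $\alpha<\omega_1$. For
such $r$ and $\alpha$, $V$ is also $(r,\alpha,\omega_1)$-maximal in every
outer model with the same $\omega_1$.\\
(b) If $p\subseteq\omega_1$ is definable in $V$ from a countable ordinal,
then $V$ is $p$-maximal in every $p$-preserving outer model. In particular
the IMH with locally absolute parameters holds for subsets of $\omega_1$.\\
(c) If $\alpha<\omega_1$ and $p$ is absolute in $\alpha$, then $V$ is
$(p,\alpha)$-maximal in every mild $p$-preserving outer model. If
$\hcard(p)\le\omega_1$, the word ``mild'' can be omitted.
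\end{thm}

\noi
\emph{Remark.} By Proposition \ref{limits}, the range of ordinals in the
first assertion of (a) is optimal, and $Z$ must omit a cone. Simply
relativising the proof in \cite{fww} would handle a countable set of
parameters fixed in advance. But the model then depends on that set, and
has new countable ordinals and reals which have not been dealt with. We
break this circle in Lemma \ref{iterate}.

The model $V$ is mild, and by Lemma \ref{product} below so are its Cohen
extensions. Thus (c) suffices for Friedman's argument \cite{imh} that the
SIMH makes the continuum large: if $\kappa$ is an absolute cardinal then
so is $\kappa^+$, and we can apply (c) to the statement that $\kappa^+$
injects into the reals.

\bs

\centerline{\emph{Bases}}

\bs

We work in a background universe ${\bf V}$ in which $\delta$ is Woodin and
$\theta>\delta$ is inaccessible. So $M_z$ exists for every real $z$, both
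in ${\bf V}$ and in its extensions by posets of size less than $\theta$.

For a real $s$ and a formula $\varphi$, consider the game in which the
players alternate in producing the digits of a real $z$, and I wins iff
$M_{s\oplus z}\models\varphi(s)$. A strategy for I is \emph{sound} iff for
every play $z$ according to it, if $M_{s\oplus z}$ exists then it
satisfies $\varphi(s)$. Sound strategies for II are defined likewise, with
$\neg\varphi$. A \emph{base for $s$} is a real which codes $s$ together
with a sound strategy for one of the players in each of these games. The
relation ``$w$ is a base for $s$'' is $\Pi^1_2$. When we say that a model
contains a base, we mean a real which is a base in the sense of ${\bf V}$.

The next two lemmas are the determinacy argument of \cite{fww}, with a real
parameter.

\begin{lem} \label{constant}
If $w$ is a base for $s$ and $w$ belongs to both $M_y$ and $M_{y'}$, then
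$(M_y,\in,s)$ and $(M_{y'},\in,s)$ are elementarily equivalent.
\end{lem}

\noi
\emph{Proof.} Given $\varphi$, let $z$ be the play in which one player
follows the strategy supplied by $w$ and the other plays $y$. Then
$s\oplus z\in M_y$ and $y\le_T z$, so $M_{s\oplus z}=M_y$. Hence
$M_y\models\varphi(s)$ iff the strategy is one for player I. The same is
true of $M_{y'}$. $\Box$

\begin{lem} \label{exist}
In ${\bf V}$, and in every extension of ${\bf V}$ by a poset of size less
than $\delta$, each real has a base.
\end{lem}

\noi
\emph{Proof.} The hypotheses on $\delta$ and $\theta$ are preserved by
small forcing, so it is enough to treat ${\bf V}$. Let $s\in{\bf V}$ and
let $G$ be generic for $\Col(\omega,\delta)$. By a theorem of Woodin (see
\cite{neeman}), relativised to $s$, all $\Delta^1_2(s)$ games are
determined in ${\bf V}[G]$. By the Third Periodicity Theorem
(\cite{mosch}, 6E.1) the winner of such a game has a winning strategy
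definable from $s$, and by homogeneity this strategy lies in ${\bf V}$.

As $M_z$ exists for all reals $z$ of ${\bf V}[G]$, our games are
$\Delta^1_2(s)$ there. So each of them has a strategy in ${\bf V}$ which
is sound in ${\bf V}[G]$, and hence in ${\bf V}$ by Shoenfield
absoluteness. Choose one for each $\varphi$. $\Box$

\bs

We now compress enough bases into a single real. The device of iterating a
countable model and building generics for its iterates is familiar from
other work on internal consistency; see for example \cite{agh}. Say that
$s$ \emph{codes} $(r,\alpha)$ iff $s=r\oplus e$, where $e$ codes a
wellordering of a subset of $\omega$ of ordertype $\alpha$.

\begin{lem} \label{iterate}
There is a real $x_0$ with the following property. Each model $N$
containing $x_0$ has a set of reals $Z$, comeagre and of measure one in
$N$, such that for all $r\in Z$ and $\alpha<\omega_1^N$, $N$ contains a
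real $s$ coding $(r,\alpha)$ and a base for $s$.
\end{lem}

\noi
\emph{Proof.} Let $U$ be a normal measure on some $\kappa<\delta$. By
Lemma \ref{exist}, ${\bf V}_\theta$ satisfies

\bs

\noi
$(*)$ \emph{Every poset of size less than $\kappa$ forces that each real
has a base.}

\bs

\noi
Let $m$ be the transitive collapse of a countable elementary submodel of
${\bf V}_\theta$ containing $U$, and let $\bar U$ and $\kappa_0$ be the
images of $U$ and $\kappa$. Since $(m,\bar U)$ embeds into
$({\bf V}_\theta,U)$, all of its iterated ultrapowers $m_\xi$ are
wellfounded. Write $\kappa_\xi$ for the image of $\kappa_0$ in $m_\xi$.
Then $\kappa_\xi\ge\xi$, and all iterates from $m_\xi$ onwards have the
same sets of rank less than $\kappa_\xi$. Let $x_0$ code $(m,\bar U)$.

Suppose that $x_0\in N$. Let $Z$ consist of the reals of $N$ which are
either Cohen or random over $m$. As $m$ is countable in $N$, $Z$ is
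comeagre and of measure one there. Let $r\in Z$ and $\alpha<\omega_1^N$,
and put $\xi=\alpha+1$. The model $N$ computes $m_\xi$ correctly and sees
that it is countable. Also $r$ is Cohen or random over $m_\xi$, because $m$
and $m_\xi$ have the same reals. So in $N$ we can choose $g$ generic for
$\Col(\omega,\omega+\alpha)$ over $m_\xi[r]$.

Now $m_\xi[r][g]$ is an element of $N$, and is a generic extension of
$m_\xi$ by a poset of rank less than $\kappa_\xi$. It contains a real $s$
coding $(r,\alpha)$. By $(*)$ and elementarity it also contains a real $w$
which it believes to be a base for $s$.

It remains to see that this belief is correct. Let $m'$ be the iterate of
$m$ of length $\omega_1^{\bf V}$. By the agreement between $m_\xi$ and
$m'$, the pair $(r,g)$ is generic over $m'$, and $m'[r][g]$ has the same
reals as $m_\xi[r][g]$. So $w$ is a base for $s$ in $m'[r][g]$. This is a
transitive model of ZFC containing $\omega_1^{\bf V}$, and therefore by
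Shoenfield absoluteness $w$ is a base for $s$ in ${\bf V}$. $\Box$

\bs

From now on fix a real $x\ge_T x_0$, and let $\mu$ be the height of $M_x$.
Observe that if $L_\mu[y]$ satisfies ZFC and contains $x$, then
$L_\mu[y]=M_{x\oplus y}$, since no model of ZFC of smaller height contains
$x$.

\begin{cor} \label{ordinals}
Suppose that $y$ is a real and $L_\mu[y]$ is a model of ZFC containing $x$.
Then for each $\alpha<\omega_1^{M_x}$, the structures $(M_x,\in,\alpha)$
and $(L_\mu[y],\in,\alpha)$ are elementarily equivalent.
\end{cor}

\noi
\emph{Proof.} By Lemma \ref{iterate}, $M_x$ contains a real coding some
pair $(r,\alpha)$, together with a base for it. Apply Lemma
\ref{constant}. $\Box$

\bs

\centerline{\emph{The model}}

\bs

We use Jensen's Coding Theorem in the following form (\cite{bjw};
\cite{fscf}, Chapter 4). Let $\lan W,A\ran$ be a countable transitive model
of ZFC + GCH of height $\mu$, with replacement for formulas mentioning the
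predicate $A$. Then there is a class forcing, definable over $\lan W,A\ran$
and with definable forcing relation, whose generic extensions satisfy ZFC,
have the same cofinalities as $W$, and are of the form $L_\mu[y]$ for a
real $y$ from which $A$ is definable. The procedure which decodes $A$ from
$y$ is the same for all $\lan W,A\ran$. So we may fix a number $n$,
independent of the model, such that any prescribed ordinal can be made
$\Sigma_n$-definable from $y$ in $L_\mu[y]$, by incorporating it into $A$.

GCH can be forced over any model by a countably closed class forcing.
Doing this first and then coding, we obtain:

\begin{lem} \label{code}
Let $M$ be an inner model of a model $V^*$ of height $\mu$. Then there is
a real $y$ such that $L_\mu[y]$ satisfies ZFC, contains all sets of $V^*$,
has the same $\omega_1$ as $V^*$ and has $M$ as a definable class. $\Box$
\end{lem}

We also need two well-known properties of the Horn-Tarski condition.

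\begin{lem} \label{product}
(a) A poset which is $\sigma$-finite-cc in a model remains so, and hence is
ccc, in every outer model.\\
(b) Any finite support product of $\sigma$-finite-cc posets is
$\sigma$-finite-cc.
\end{lem}

\noi
\emph{Proof.} (a) A set of conditions contains no infinite antichain iff
the tree of finite sequences of pairwise incompatible members of it is
wellfounded. This is absolute.\\
(b) Write the $i$-th factor as an increasing union of sets $Q_i^k$,
$k\in\omega$, without infinite antichains. Let $P^k$ consist of those
conditions $q$ of the product whose support has size at most $k$ and which
satisfy $q(i)\in Q^k_i$ on their support. Suppose that $P^k$ contains an
infinite antichain. As the supports have bounded size, we may assume that
they form a $\Delta$-system. Any two of the conditions are then
incompatible at a coordinate in the root. By Ramsey's Theorem, infinitely
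many are pairwise incompatible at the same coordinate $i$, contrary to the
choice of $Q^k_i$. $\Box$

\bs

In any model of ZFC, let $\ell$ denote the least ordinal greater than every
ordinal which, for some real $u$, is $\Sigma_n$-definable from $u$ in
$L[u]$. In $M_x$, let $P$ be the finite support product of $\omega$ copies
of each $\sigma$-finite-cc poset whose underlying set is an ordinal less
than $\ell$. Then $P$ is $\sigma$-finite-cc and is definable in $M_x$
without parameters. It is weakly homogeneous, as a permutation of the
copies will make the supports of two given conditions disjoint. Let $G$ be
$P$-generic over $M_x$ and set
$$V=M_x[G].$$
Note that $V$ has the same cardinals as $M_x$, and that every model of ZFC
of height $\mu$ containing $x$ and $G$ is an outer model of $V$.

\bs

\noi
\emph{Proof of Theorem \ref{main} (a).} Take $Z$ from Lemma \ref{iterate},
applied to $N=V$. Let $r\in Z$ and $\alpha<\omega_1$, and choose in $V$ a
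real $s$ coding $(r,\alpha)$ and a base $w$ for $s$. Then
$M_{x\oplus w}=L_\mu[x\oplus w]$ is an inner model of $V$ with the same
$\omega_1$ as $V$.

Suppose that $\varphi(r,\alpha)$ is true in an inner model $M$ of an outer
model $V^*$. Let $y$ be given by Lemma \ref{code}, and let the formula
$\chi$ define $M$ in $L_\mu[y]$ from some parameter. Then
$M_{x\oplus y}=L_\mu[y]$ contains $w$ and satisfies the following
statement about $s$:

\bs

\noi
\emph{For some $a$, $\chi(\cdot,a)$ defines an inner model in which
$\varphi$ holds of the pair coded by $s$.}

\bs

\noi
By Lemma \ref{constant}, so does $M_{x\oplus w}$. This gives the required
inner model of $V$.

If $V^*$ has the same $\omega_1$ as $V$, then so does $L_\mu[y]$. Thus
$\omega_1^V$ is the least uncountable ordinal both in $M_{x\oplus y}$ and
in $M_{x\oplus w}$, and the same argument applies to
$\varphi(r,\alpha,\omega_1)$. For a statement $\varphi(\alpha)$, omit all
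reference to $r$ from the displayed statement. $\Box$

\bs

\noi
\emph{Proof of Theorem \ref{main} (b).} Let $p\subseteq\omega_1$ be
definable in $V$ from $\alpha<\omega_1$. As $P$ is definable and weakly
homogeneous, there is a formula $\rho$ such that
$$p=\{\xi<\omega_1\mid M_x\models\rho(\xi,\alpha)\}.$$
Suppose that $\varphi(p)$ is true in an inner model $M$ of a $p$-preserving
outer model $V^*$, and choose $y$ and $\chi$ as before. By Corollary
\ref{ordinals} and G\"odel pairing, $M_x$ and $L_\mu[y]$ agree about
$\rho(\xi,\alpha)$ for every $\xi<\omega_1^V$.

If $p\subseteq\beta<\omega_1^V$, then the term
$\{\xi<\beta\mid\rho(\xi,\alpha)\}$ denotes $p$ in both models. If $p$ is
unbounded in $\omega_1^V$, then $\hcard(p)=\omega_1^V$. In this case
$L_\mu[y]$ has the same $\omega_1$ as $M_x$, and the term
$\{\xi<\omega_1\mid\rho(\xi,\alpha)\}$ denotes $p$ in both models. Either
way, ``for some $a$, $\chi(\cdot,a)$ defines an inner model of
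$\varphi(p)$'' is expressed in the two models by the same formula, with
ordinals below $\omega_1^V$ as its only parameters. It holds in
$L_\mu[y]$, and so by Corollary \ref{ordinals} it holds in $M_x$. $\Box$

\bs

\centerline{\emph{Absolute parameters of arbitrary size}}

\bs

For part (c) we cannot code the outer model by a real, as this would
collapse its continuum to $\omega_1$. Instead we code only its GCH ground,
and transfer to $M_x$ the existence of a forcing which produces the desired
inner model. Two points need care. The transferred forcing must be small
enough to be a factor of $P$, and the transferred parameter must be $p$
itself.

\bs

\noi
\emph{Proof of Theorem \ref{main} (c).} Let $\psi(\cdot,\alpha)$ define $p$
in every $p$-preserving outer model of $V$. Let $V^*=W[H]$ be a mild
$p$-preserving outer model, where $W$ satisfies GCH and $H$ is generic over
$W$ for a $\sigma$-finite-cc poset $Q$ on an ordinal $\lambda$. Suppose
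that $\varphi(p,\alpha)$ is true in an inner model $M$ of $V^*$, and let
$\dot M$ be a class name in $W$ for $M$.

Apply the Coding Theorem to $\lan W,A\ran$, where $A$ codes $\dot M$ and
$\lambda$, and take the generic to be generic over the larger structure
$\lan W[H],W,A\ran$. This gives a model $L_\mu[y]$ with the same cardinals
as $W$, in which $\dot M$ is definable and $\lambda$ is
$\Sigma_n$-definable from $y$. By the product lemma, $H$ is $Q$-generic
over $L_\mu[y]$. Put
$$N=L_\mu[y][H].$$
By Lemma \ref{product} (a), $N$ is a ccc extension of $L_\mu[y]$. So it
has the same cardinals as $W$, and therefore as $V^*$. It contains all sets
of $V^*$, and $M$ is defined in it by some formula $\chi$ with a parameter.

Thus $N$ and all of its ccc extensions are $p$-preserving outer models of
$V$. It follows that $N$ satisfies:

\bs

\noi
$\Phi(\alpha)$: \emph{There is a set $p'$ such that\\
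1. every ccc poset forces that $p'$ is the unique solution of
$\psi(\cdot,\alpha)$, and\\
2. for some $a$, $\chi(\cdot,a)$ defines an inner model which contains
$p'$ and satisfies $\varphi(p',\alpha)$.}

\bs

\noi
Choose $q\in H$ which forces $\Phi(\alpha)$ over $L_\mu[y]$.

The real $x$ need not belong to $L_\mu[y]$, but it does belong to $N$. So
$L_\mu[x\oplus y]$ is a model of ZFC between $L_\mu[y]$ and $N$. Recall the
intermediate model theorem (\cite{jech}, Chapters 15 and 16): if $N_2$ is
a ccc extension of $N_0$ and $N_1$ is a model of ZFC with
$N_0\subseteq N_1\subseteq N_2$, then $N_1$ is a ccc extension of $N_0$ and
$N_2$ is a ccc extension of $N_1$. Hence $L_\mu[x\oplus y]$ satisfies:

\bs

\noi
$\Theta(\alpha)$: \emph{There are a real $u$ and a poset $Q'\in L[u]$ on an
ordinal less than $\ell$ such that the universe is a ccc extension of
$L[u]$, and in $L[u]$, $Q'$ is $\sigma$-finite-cc and forces
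$\Phi(\alpha)$.}

\bs

\noi
Indeed, take $u=y$ and let $Q'$ be a copy of the part of $Q$ below $q$, on
an ordinal at most $\lambda$. The choice of $y$ ensures that $\lambda$ is
less than the $\ell$ of $L_\mu[x\oplus y]$.

By Corollary \ref{ordinals}, $\Theta(\alpha)$ is true in $M_x$. Let $u$ and
$Q'$ now be witnesses in $M_x$. By Lemma \ref{product} (a), $Q'$ is
$\sigma$-finite-cc in $M_x$, so it is one of the factors of $P$. Therefore
$V$ contains a filter $H'$ which is $Q'$-generic over $M_x$, and in
particular over $L_\mu[u]$. The inner model $N'=L_\mu[u][H']$ of $V$
satisfies $\Phi(\alpha)$. Let $p'$ be a witness. By clause 2, $V$ has an
inner model of $\varphi(p',\alpha)$.

We claim that $p'=p$. The model $V$ is a ccc extension of $M_x$, which is a
ccc extension of $L_\mu[u]$. So $V$ is a ccc extension of $L_\mu[u]$, and
hence of the intermediate model $N'$. By clause 1, $p'$ is the unique
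solution of $\psi(\cdot,\alpha)$ in $V$. That solution is $p$, which proves
the claim and the first assertion of (c).

Finally suppose that $\hcard(p)\le\omega_1$, and that $\varphi(p,\alpha)$
is true in an inner model $M$ of an arbitrary $p$-preserving outer model
$V^*$. The model $L_\mu[y]$ of Lemma \ref{code} is again $p$-preserving,
and has $M$ as an inner model. It satisfies GCH and is therefore mild, so
the first assertion applies to it. $\Box$

\bs

\noi
\emph{Remarks.} (1) The proofs of parts (a) and (b) also work for $M_x$ in
place of $V$. Moreover $M_x$ satisfies the SIMH for outer models which
satisfy GCH: code such a model by a real, preserving cardinals, and apply
Corollary \ref{ordinals} to the statement that $\chi$ defines, from some
parameter, an inner model in which $\varphi$ holds of the solution of
$\psi$. Variants of the IMH for outer models with the same cardinal
arithmetic were considered by Woodin in unpublished correspondence.\\
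(2) The proof of (c) uses both parts of Lemma \ref{product}, and both fail
for general ccc posets, as a Suslin tree and the poset specialising it
show. The argument therefore does not extend as it stands even to arbitrary
ccc extensions of models of GCH.

\bs

\noi
\emph{Questions.} Can ``mild'' be removed from Theorem \ref{main} (c),
even for $p=\omega_2$? Is there a model which is
$(\alpha,\omega_1)$-maximal in all of its $\omega_1$-preserving outer
models, for every $\alpha<\omega_2$?

\end{document}
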